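\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Pole dynamics for the van Diejen and crystallographic systems]{Pole dynamics for the van Diejen and crystallographic Calogero--Moser systems}
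\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the elliptic van Diejen system, with its nine couplings, governs the poles of solutions of a reflection-symmetric 2D Toda hierarchy. We also show that the Inozemtsev system and the crystallographic elliptic Calogero--Moser systems for $\Z_m\wr S_n$, $m=3,4,6$, govern the poles of $\Z_m$-symmetric elliptic solutions of the KP hierarchy. Both results hold for any number of particles, for arbitrary external couplings and for all the higher flows. They give elliptic and relativistic counterparts of the rational correspondence of Chalykh and Silantyev. The proofs use one variational formula for a Lax operator with prescribed singularities.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Airault, McKean and Moser \cite{AMM}, integrable many-body problems have been studied through the singularities of soliton equations. In type $A$ this relation is well understood. Krichever \cite{K1} found that the poles of elliptic solutions of the KP equation form an elliptic Calogero--Moser system. Krichever and Zabrodin \cite{KZ1} obtained its relativistic version, the Ruijsenaars--Schneider system, from the 2D Toda lattice. Higher flows and collisions of particles were treated by Wilson \cite{W}, by Ben-Zvi and Nevins \cite{BN1,BN2}, and by Prokofev and Zabrodin \cite{PZ1,PZ2}.

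Much less is known for other reflection groups. Chalykh and Silantyev \cite{CS} realised the \emph{rational} Calogero--Moser system for $\Z_m\wr S_n$ as the pole dynamics of a hierarchy. In \cite[Section 7.2]{CS} they predicted that the same is true of its elliptic versions, and they raised the problem of a $q$-analogue. The elliptic systems in question are the five-parameter Inozemtsev system \cite{I} for $m=2$, and the crystallographic systems of Etingof, Felder, Ma and Veselov \cite{EFMV} for $m=3,4,6$. The latter have $7$, $8$ and $9$ parameters and no Hamiltonian quadratic in momenta. On the relativistic side, the most general known model of type $BC_n$ is the nine-parameter elliptic system of van Diejen \cite{vD,KH}. Folding a system of type $A$ gives only special couplings, see \cite{CHY}. The constraints on the Toda hierarchy studied in \cite{KZ2,PZ3} lead to different particle systems. The lowest flow of the Inozemtsev system can be read off from a non-stationary Schr\"odinger equation (for one particle see \cite{ZZ}). Beyond this, we do not know of any realisation of these systems, with general couplings, by the poles of a hierarchy.

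In this paper we obtain such a realisation for all of them. To each point of the phase space of the Inozemtsev or crystallographic system we attach a $\Z_m$-symmetric elliptic Lax operator. We prove that the KP flows $t_m,t_{2m},\dots$ become Hamiltonian flows, and that their Hamiltonians generate the algebra of integrals of \cite{EFMV} (Theorems \ref{kp} and \ref{efmv}). The construction extends over all collisions, and it produces commutative rings of differential operators of rank $m$ and arithmetic genus $n$. In the same way we identify the van Diejen system, together with all its integrals, with a reduction of the 2D Toda hierarchy by the reflection $x\mapsto-x$ (Theorems \ref{toda} and \ref{vd}). The external couplings are arbitrary. The pair coupling is assumed non-zero in the first case, and of infinite order on the elliptic curve in the second.

The solutions in \cite{W,CS} come from an explicit dressing operator built from quiver data. We prescribe a dressing operator only locally, near each singularity. Any such local data determine a global Lax operator, and the differentials of its conserved quantities are sums of local traces. This reduces the Hamiltonian property of all the flows to a short calculation at each pole.

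Several ingredients have precedents. Recovering a KP Lax operator from local data on a cubic curve is the point of view of \cite{BN1,BN2}. Removing obstructions by means of residues of powers of $L$ is a device of Krichever \cite{K2}, and our variational formula is in the spirit of \cite{KP}. Our conditions at the fixed poles are modelled on the microlocalised Cherednik algebra of \cite{CS} and, in the difference case, on the residue conditions for elliptic double affine Hecke algebras \cite{Ra}.

The paper is organised as follows. Section \ref{s2} constructs the Lax operator and proves the variational formula, for differential and difference operators at once. Section \ref{s3} treats the KP hierarchy and the crystallographic systems. Section \ref{s4} treats the Toda hierarchy and the van Diejen system. The last section lists some open questions.

\section{Elliptic Lax operators with prescribed singularities}\label{s2}

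\subsection{Operators and residues}
Let $E=\C/\Lambda$ be an elliptic curve and $\cK$ its field of meromorphic functions. We use the Weierstrass functions $\sigma,\zeta,\wp$, and write $\zeta(x+\omega)=\zeta(x)+\eta(\omega)$ for $\omega\in\Lambda$. Two cases will be treated together.

In the \emph{differential case} we put $D=\p=d/dx$, $\nabla f=f'$ and $s=1$. A \emph{site} $U$ is a point $y\in E$. We put $\cK_U=\C((\ep))$ and $\cO_U=\C[[\ep]]$, where $\ep=x-y$.

In the \emph{difference case} we fix $\hbar\in\C$ of infinite order in $E$. We let $D$ be a symbol with $Df(x)=f(x+\hbar)D$, and put $\nabla f=f(x+\hbar)-f(x)$ and $s=0$. A site is a progression $U=y_0+\hbar\Z\subset E$. The ring $\cK_U$ consists of families $(f_y)_{y\in U}$ of Laurent series in $\ep=x-y$, of which only finitely many have a pole. The families without poles form $\cO_U$.

In both cases $\cK\subset\cK_U$ and $\nabla\cO_U=\cO_U$. To expand $\zeta$ along $U$ we lift $U$ to a point or a progression in $\C$; another lift changes $\zeta$ by a constant. Let $\Res_U f$ be the sum of the residues of $f\in\cK_U$. It vanishes on $\nabla\cK_U$.

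Let $\cP$, $\cP_U$ and $\cE_U$ be the rings of series $P=\sum_{j\le N}f_jD^j$ with coefficients in $\cK$, $\cK_U$ and $\cO_U$, respectively. We write $P_-$ for the part with $j<0$, and put
\[
P_+=P-P_-\,,\qquad \res P=f_{-s}\,,\qquad \Tr_UP=\Res_U\res P\,.
\]
As is well known,
\begin{equation}\label{omega}
\res[P,Q]=\nabla\Omega(P,Q)\,,
\end{equation}
where $\Omega$ is a universal bilinear expression in the coefficients of $P,Q$ and their derivatives or shifts. Thus $\Tr_U$ is a trace on $\cP_U$. By the residue theorem, $\sum_U\Tr_UP=0$ for $P\in\cP$.

\begin{lemma}\label{ab}
Suppose that $f\in\cK$ belongs to $\nabla\cK_U$ for every $U$. Then
\[
f=\alpha(f)+\beta(f)\nabla\zeta+\nabla g\,,\qquad g\in\cK\,,
\]
with uniquely determined constants $\alpha(f),\beta(f)$. Moreover, $\sum_U\Res_U(\zeta f)=\alpha(f)$.
\end{lemma}

\pf Write $f=\nabla g_U$, with $g_U\in\cO_U$ for almost all $U$. There is a function $\beta\zeta+g$ with the same principal parts as the $g_U$. Then $f-\nabla(\beta\zeta+g)$ is elliptic and has no poles, so it is constant. For uniqueness, suppose that $\nabla(\beta\zeta+g)$ is constant. Then $\beta\zeta+g$ has no poles; in the difference case this is because its poles form a finite $\hbar$-invariant subset of $E$. Hence $\beta=0$ and $g$ is constant.

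The sum in the last claim does not depend on the lifts, since $\Res_Uf=0$. It vanishes for $f=\nabla g$, by integration or summation by parts, because $\nabla\zeta$ is elliptic. For $f=\nabla\zeta$ it equals $\Res_0\zeta\zeta'=0$, respectively $\zeta(\hbar)+\zeta(-\hbar)=0$. For $f=1$ it equals $1$. \qed

\subsection{The Lax operator attached to local data}
By \emph{local data} we mean operators $M_U\in1+(\cP_U)_-$, one for each site, almost all equal to $1$. Put
\[
\cA_U=M_U\cE_UM_U^{-1}\,,\qquad \cA=\{P\in\cP\mid P\in\cA_U\text{ for all }U\}\,.
\]
Only the algebras $\cA_U$ will matter. The leading terms of elements of $\cA_U$ are exactly the terms $fD^j$ with $f\in\cO_U$. By \eqref{omega}, $\res\cA_U\subset\nabla\cK_U$. In particular, $\Tr_U$ vanishes on $\cA_U$, and Lemma \ref{ab} applies to $\res P$ for all $P\in\cA$.

\begin{theorem}\label{lax}
For any local data there is a unique $L=D+\sum_{i\ge s}u_iD^{-i}\in\cA$ such that $\alpha(\res L^j)=0$ for all $j\ge1$. Furthermore, $\cA=\C((L^{-1}))$.
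\end{theorem}

\pf We find the coefficients one at a time. Suppose that for some $i\ge s$ we have $L'=D+\sum_{s\le l<i}u_lD^{-l}\in\cP$ and elements
\[
L_U=L'+g_UD^{-i}+\dots\in\cA_U\,,
\]
with $L_U=L'$ whenever $M_U=1$. For $i=s$ we can take $L'=D$ and $L_U=M_UDM_U^{-1}$.

Put $j=i+1-s$. Then $\res L_U^j-\res (L')^j$ is $jg_U$ in the differential case, and a sum of $j$ shifts of $g_U$ in the difference case. Therefore
\[
j\sum_U\Res_Ug_U=\sum_U\Tr_UL_U^j-\sum_U\Tr_U(L')^j=0\,.
\]
Hence there is $u_i\in\cK$ with $u_i-g_U\in\cO_U$ for all $U$. Replace $L'$ by $L'+u_iD^{-i}$, and $L_U$ by $L_U+M_U(u_i-g_U)D^{-i}M_U^{-1}$. This gives the hypothesis for $i+1$. Now $\res(L')^j=\res L_U^j$ for all $U$, and later steps do not change this function. Adding a constant $c$ to $u_i$ adds $jc$ to $\alpha(\res(L')^j)$, so we can make the latter zero. In the limit we obtain $L$.

Clearly $L^{-1}\in\cA$. The leading coefficient of an element of $\cA$ has no poles and so is constant, which gives $\cA=\C((L^{-1}))$. Replacing $L$ by $L+cL^{-i}+\dots$ changes $\alpha(\res L^j)$ by $jc$, with $j$ as above. This proves uniqueness. \qed

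\medskip
Note that $\alpha(\res L^j)=\delta_{j,-s}$ for all $j\in\Z$. The remaining constants will be our Hamiltonians:
\begin{equation}\label{ham}
H_j=-\frac{\beta(\res L^{j+s})}{j+s}\,,\qquad j\ge1\,.
\end{equation}

\begin{remark}\label{par}
Below, the positions of the sites and the Laurent coefficients of the $M_U$ will be meromorphic functions of some parameters. Each step of the above proof uses only algebraic operations on these functions and on values of $\zeta$ and its derivatives. So every $u_i$ and $H_j$ is meromorphic in the parameters. The relation $L\in\cA_U$ is a sequence of identities between meromorphic functions, and it may be differentiated. In the difference case the sites are distinct only outside a countable union of hypersurfaces. We argue at such \emph{generic} parameter values; the resulting identities then hold as identities of meromorphic functions.
\end{remark}

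\subsection{Variational formula}
Let $\delta$ be the derivative with respect to a parameter, at fixed $x$ and $D$. Differentiating $M_U^{-1}LM_U\in\cE_U$, we see that $K_U=\delta M_U\,M_U^{-1}$ satisfies
\begin{equation}\label{KU}
\delta L-[K_U,L]\in\cA_U\,.
\end{equation}

\begin{prop}\label{var}
Let $K_U\in(\cP_U)_-+\cA_U$ be any operators satisfying \eqref{KU}, with $K_U\in\cA_U$ for almost all $U$.

{\rm(1)} We have $\delta H_j=\sum_U\Tr_U(L^jK_U)$ for all $j\ge1$.

{\rm(2)} If there is $K\in\cP_-$ with $K_U-K\in\cA_U$ for all $U$, then $\delta L=[K,L]$ and $\delta H_j=0$ for all $j$.
\end{prop}

\pf Any finite set of principal parts is realised by a function in $\cK+\C\zeta$. By descending induction on the order, we therefore find $K\in\cP_-$ and $h=\sum_{i\ge1}h_iL^{-i}$, $h_i\in\C$, such that
\[
K_U-K-\zeta h\in\cA_U\qquad\text{for all }U\,.
\]
In case (2) we take the given $K$ and $h=0$. The operator $[\zeta h,L]=[\zeta,L]h$ has elliptic coefficients. So by \eqref{KU} the operator $N=\delta L-[K+\zeta h,L]$ belongs to $\cA$. Its order is at most $-s$, hence $N=\sum_{i\ge1}c_iL^{1-s-i}$ with $c_i\in\C$, and
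\begin{equation}\label{dLj}
\delta(L^j)=[K,L^j]+[\zeta h,L^j]+jNL^{j-1}\,.
\end{equation}

We claim that for $i,j\ge1$
\begin{equation}\label{coc}
\res[\zeta L^{-i},L^j]\equiv-j\delta_{ij}\nabla\zeta\pmod{\nabla\cK}\,.
\end{equation}
Indeed, $\Omega(\zeta L^{-i},L^j)-\zeta\,\Omega(L^{-i},L^j)$ is elliptic. The expression $\Omega(L^{-i},L^j)$ is a universal polynomial in the $u_l$ and their derivatives or shifts, and $\nabla$ kills it identically. So it is constant, and we may compute it for $L=D$. For $i>j$ it vanishes. For $i\le j$ the function $\res[fD^{-i},D^j]$ equals
\[
-\binom{j}{j-i+1}f^{(j-i+1)}\,,\qquad\text{respectively}\qquad\delta_{ij}\big(f(x)-f(x+j\hbar)\big)\,.
\]
In both cases $\Omega(D^{-i},D^j)=-j\delta_{ij}$, which proves \eqref{coc}.

Now apply $\alpha\circ\res$ to \eqref{dLj}. We get $0=jc_j$, so $N=0$. Applying $\beta\circ\res$, we get $\delta\beta(\res L^j)=-jh_j$, so $\delta H_j=h_{j+s}$. This proves (2). Finally, by Lemma \ref{ab},
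\[
\sum_U\Tr_U(L^jK_U)=\sum_U\Res_U\big(\zeta\res(hL^j)\big)=\alpha\big(\res(hL^j)\big)=h_{j+s}\,,
\]
which proves (1). \qed

\section{KP hierarchy and the crystallographic Calogero--Moser systems}\label{s3}

\subsection{The hierarchy and the local data}
In this section we are in the differential case. Let $m\in\{2,3,4,6\}$, and assume that the group $\Gamma$ of $m$th roots of unity preserves $\Lambda$. For $\gamma\in\Gamma$ let $\gamma^*$ be the substitution $x\mapsto\gamma x$, $\p\mapsto\gamma^{-1}\p$. We consider the following reduction of the KP hierarchy:
\begin{equation}\label{KP}
\frac{\p L}{\p t_{mk}}=\big[(L^{mk})_+,L\big]\quad(k\ge1)\,,\qquad \gamma^*L=\gamma^{-1}L\quad(\gamma\in\Gamma)\,.
\end{equation}
For rational coefficients, this is the scalar form of the spherical sub-hierarchy of \cite{CS}. We shall use two kinds of local data.

A \emph{moving pole} $(q,p)\in E\times\C$ is given at the site $q$ by
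\[
Q=\p-p-\frac1{x-q}\,,\qquad M_q=Q(\p-p)^{-1}\,,\qquad \cA_{q,p}=Q\cE_qQ^{-1}\,.
\]
We put $K_q=(\p_qQ)Q^{-1}$ and $K_p=(\p_pQ)Q^{-1}$. Then $\delta q\,K_q+\delta p\,K_p$ satisfies \eqref{KU}. We have $Q\p Q^{-1}=\p-\ep^{-2}Q^{-1}$, so any element $\p+\sum_{i\ge1}u_i\p^{-i}$ of $\cA_{q,p}$ has
\begin{equation}\label{poles}
u_1=-\ep^{-2}+O(1)\,,\qquad u_2=-\ep^{-3}-p\,\ep^{-2}+O(1)\,.
\end{equation}
Also $Q=\ep(\p-p)\ep^{-1}$, so $Q^{-1}\ep=\ep(\p-p)^{-1}$ and
\begin{equation}\label{ideal}
\ep\,\cE_q\subset Q\cE_q\,.
\end{equation}

A \emph{fixed pole} is placed at a point $a\in E$ whose stabiliser $\Gamma_a$ has order $r>1$. It depends on couplings $b_1,\dots,b_r$ with $\sum b_l=0$. With $\ep=x-a$, put
\[
\theta=\ep\p\,,\qquad\chi(t)=\prod_{l=1}^r\Big(t-b_l-\frac{r-1}2\Big)\,,\qquad B=\ep^{-r}\chi(\theta)\,.
\]
The Bessel operator $B$ has the form $\p^r+O(\p^{r-2})$. Hence $BS=S\p^r$ can be solved recursively for $S=1+\sum_{j\ge1}c_j\ep^{-j}\p^{-j}$ with $c_j\in\C$. We put $M_a=S$.

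\begin{lemma}\label{loc}
{\rm(1)} For $P\in\cA_{q,p}$ we have
\[
P_-+\Tr_q(PK_p)\,K_q-\Tr_q(PK_q)\,K_p\in\cA_{q,p}\,.
\]

{\rm(2)} If $P\in\cA_a$ is $\Gamma_a$-invariant, then $P_-\in\cA_a$.
\end{lemma}

\pf (1) Translation and conjugation by $e^{px}$ reduce us to $q=p=0$. Then
\[
Q^{-1}=x\p^{-1}x^{-1}\,,\qquad K_p=-Q^{-1}\,,\qquad K_q=-x^{-2}Q^{-1}\,.
\]
Write $P=QRQ^{-1}$ with $R\in\cE_0$. If $R$ has negative order, then $P_-=P$ and both traces vanish. So assume that $R$ is a differential operator, and let $f=f_0+f_1x+f_2x^2+\dots$ be its value on the function $x$. Then $(RQ^{-1})_-=f\p^{-1}x^{-1}$, and
\[
P_-=(f'-f/x)\,\p^{-1}x^{-1}=\big(-f_0x^{-2}+f_2+O(x)\big)Q^{-1}\,.
\]
By \eqref{ideal}, $P_-\equiv f_0K_q-f_2K_p$ modulo $\cA_{0,0}$. For a function $g$ we have $\Tr_0(PgQ^{-1})=\Tr_0(RQ^{-1}g)=\Res_0(fg/x)$. Hence $\Tr_0(PK_p)=-f_0$ and $\Tr_0(PK_q)=-f_2$, as required.

(2) We have $S^{-1}\theta S=\theta$, $S^{-1}BS=\p^r$ and $S^{-1}\ep^rS=\chi(\theta)\p^{-r}$. So $\cA_a$ contains $\theta$, $B$ and $\ep^r$. By homogeneity in $\ep$, it also contains all power series in $\ep^r$. Suppose that $P$ has order $lr+i\ge0$, where $0\le i<r$. By invariance its leading coefficient has the form $\ep^ig(\ep^r)$. So $P$ has the same leading term as the invariant differential operator $g(\ep^r)\theta^iB^l\in\cA_a$. Induction on the order gives $P_+\in\cA_a$. \qed

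\subsection{Solutions for the hierarchy}
Choose couplings $b_l(a)$ at all points with non-trivial stabiliser, with $b_l(\gamma a)=b_l(a)$. Let $\cX\subset E^n\times\C^n$ be the set of $(q,p)$ for which the $mn$ points $\gamma q_i$ are distinct. It carries an action of $W=\Z_m\wr S_n$ and the Poisson bracket $\{q_i,p_j\}=\delta_{ij}$.

To a point of $\cX$ we attach the fixed poles and the moving poles $(\gamma q_i,\gamma^{-1}p_i)$, $\gamma\in\Gamma$. Let $L=L(q,p)$ be given by Theorem \ref{lax}, and put
\[
\cH_k=\frac1mH_{mk}\,.
\]
Both $L$ and $\cH_k$ are $W$-invariant. The substitutions $\gamma^*$ permute the algebras $\cA_U$, and $\zeta(\gamma x)=\gamma^{-1}\zeta(x)$. So uniqueness in Theorem \ref{lax} gives $\gamma^*L=\gamma^{-1}L$. By \eqref{poles}, the map $(q,p)\mapsto L$ is an injective immersion of $\cX/W$.

\begin{theorem}\label{kp}
{\rm(1)} The functions $\cH_k$ Poisson commute. The map $(q,p)\mapsto L(q,p)$ sends the Hamiltonian flow of $\cH_k$ to the flow $t_{mk}$ of \eqref{KP}.

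{\rm(2)} Conversely, let $\widetilde L(t)=\p+O(\p^{-1})$ be an elliptic solution of \eqref{KP} with singularities of the above kinds, that is, $\widetilde L(t)$ lies in the algebra $\cA$ of a point $(q(t),p(t))\in\cX$. Then $\widetilde L=L+\sum_{i\ge1}c_iL^{1-mi}$ with constant $c_i$. After a constant triangular change of times, $(q(t),p(t))$ follows the flows of the $\cH_k$.
\end{theorem}

\pf (1) Put $P=L^{mk}$; this operator is $\Gamma$-invariant. In Prop.~\ref{var}(1) the fixed poles contribute nothing, and the $m$ poles in one $\Gamma$-orbit contribute equally. So Hamilton's equations for $\cH_k$ read
\[
\dot q_i=\Tr_{q_i}(PK_{p_i})\,,\qquad \dot p_i=-\Tr_{q_i}(PK_{q_i})\,.
\]
Let $\delta$ be the derivative along this flow. At $U=q_i$ take $K_U=\dot q_iK_{q_i}+\dot p_iK_{p_i}$, and take its $\Gamma$-translates at the other points of the orbit. At all other sites take $K_U=0$. By Lemma \ref{loc}, $K_U+P_-\in\cA_U$ for every $U$. Prop.~\ref{var}(2) now gives $\delta L=[-P_-,L]=[P_+,L]$ and $\delta\cH_l=0$.

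(2) By Theorem \ref{lax} and the symmetry, $\widetilde L$ has the stated form with $c_i=c_i(t)$. The $c_i$ are determined recursively by the numbers $\alpha(\res\widetilde L^j)$, and these are conserved by \eqref{omega}. So the $c_i$ are constant. Then $\p L/\p t_{mk}=[(\widetilde L^{mk})_+,L]$, where $(\widetilde L^{mk})_+$ is $(L^{mk})_+$ plus a constant combination of the $(L^{ml})_+$ with $l<k$. The claim follows from (1), because $(q,p)\mapsto L$ is an immersion. \qed

\subsection{Link to the elliptic Cherednik algebra}
We recall the geometric description of the crystallographic systems, see \cite{E}, \cite[Section 6]{EFMV} and \cite[Section 2]{ACL}. The classical spherical Cherednik algebra is a sheaf $\cB$ of Poisson algebras on $E^n/W$. Its sections are $W$-invariant functions on $\cX$, polynomial in $p$. It has the following properties.

(i) For the filtration by degree in $p$, we have $\operatorname{gr}\cB=\cO(T^*E^n)^W$. In particular, sections of $\cB$ extend across subsets of codimension two.

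(ii) Consider a generic point of a reflection hypertorus $q_i=a$, and put $\xi=q_i-a$, $\varpi=p_i$. Near this point $\cB$ is generated by the invariant holomorphic functions of $q$, the other momenta, and
\begin{equation}\label{XYZ}
X=\xi^r\,,\qquad Z=\xi\varpi\,,\qquad Y=\prod_{l=1}^r\Big(\varpi-\frac{b_l}{\xi}\Big)\,.
\end{equation}
These satisfy $XY=\prod_l(Z-b_l)$. The same description holds near $q_1=q_2$, with $r=2$, $\xi=(q_1-q_2)/2$, $\varpi=(p_1-p_2)/2$ and $b_1=-b_2=c$. Every reflection hypertorus is $W$-conjugate to one of these.

(iii) The Hamiltonians of \cite{EFMV} have leading terms $\sum_ip_i^{mk}$, $1\le k\le n$, and they generate the algebra of global sections of $\cB$.

Rescaling the momenta rescales all the couplings. So, if the pair coupling $c$ is non-zero, we may assume that $c=1/2$, and we do so from now on.

To compare the $\cH_k$ with (iii), we must follow $L$ through a collision. The next formula is modelled on the one-particle dressing operator of \cite{CS}. We work near a fixed pole, with the coordinate $x$ centred at it. Let $(X,Y,Z)$ be a point of the surface $XY=\prod_l(Z-b_l)$. Put $t_0=Z+\frac{r-1}2$, so that $XY=\chi(t_0)$, and
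\begin{equation}\label{coll}
M=1-\frac r{x^r-X}\,N(\theta)\,(B-Y)^{-1}\,,\qquad N(t)=\frac{\chi(t)-\chi(t_0)}{t-t_0}\,.
\end{equation}

\begin{lemma}\label{collision}
Let $X,Y,Z$ be given by \eqref{XYZ}, with $\xi\ne0$. Then $MS$ defines the algebra of the fixed pole at $x=0$, and the algebra $\cA_{\gamma\xi,\gamma^{-1}\varpi}$ at $x=\gamma\xi$ for each $\gamma$ with $\gamma^r=1$. It has no other poles.
\end{lemma}

\pf At $x=0$ we have $M\in\cA_a$ by the proof of Lemma \ref{loc}(2), so $MS\in S\,(1+(\cE_0)_-)$. By symmetry it remains to consider $x=\xi$, where $S$ is regular. Put $u=x^r-X$ and $Q'=\theta-t_0-rX/u$. Since $uB=\chi(\theta)-XB$, we have
\[
XM(B-Y)=Q'N(\theta)-uB\,.
\]
With $\ep=x-\xi$ we have $rX/u=\xi/\ep-\frac{r-1}2+O(\ep)$. Thus $Q'\in\xi Q+\ep\,\cE_\xi$, where $Q=\p-\varpi-\ep^{-1}$. By \eqref{ideal}, $M\in Q\cE_\xi$. Comparing leading terms, we get $M\in M_\xi\,(1+(\cE_\xi)_-)$. \qed

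\begin{theorem}\label{efmv}
Each $\cH_k$ is a global section of $\cB$, with leading term $-\sum_ip_i^{mk}$. Consequently $\cH_1,\dots,\cH_n$ freely generate the algebra of Hamiltonians of the Inozemtsev system for $m=2$, and of the crystallographic elliptic Calogero--Moser system for $m=3,4,6$.
\end{theorem}

\pf Define the weight of an operator $\sum f_j\p^j$, with coefficients polynomial in $p$, as $\sup_j(j+\deg_pf_j)$. For both kinds of local data, $M_U^{\pm1}$ has weight $0$ and $M_U\p M_U^{-1}-\p$ has weight at most $-1$. The recursion in Theorem \ref{lax} shows that $L-\p$ has weight at most $-1$. So $L^j-\p^j$ has weight at most $j-2$, and $\cH_k$ is a polynomial in $p$ of degree at most $mk$. Up to terms of weight at most $-3$, we have $Q^{-1}=(\p-p_i)^{-1}+\ep^{-1}(\p-p_i)^{-2}$ at $q_i$. Therefore
\[
\frac{\p\cH_k}{\p p_i}=-\Tr_{q_i}(L^{mk}Q^{-1})=-mk\,p_i^{mk-1}+\text{terms of lower degree}\,.
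\]
This gives the leading term.

By construction $\cH_k$ is regular on $\cX$. By (i), it remains to check (ii). Near a generic point of a reflection hypertorus, surround the poles by small disjoint discs $\Delta\subset E$, placing the colliding poles in a common disc. On each disc the local data are given by a single operator with meromorphic coefficients. For a collision with a fixed pole this is the operator $MS$ of Lemma \ref{collision}. For $q_1=q_2$ we apply the lemma with $r=2$ and $b_{1,2}=\pm1/2$, so that $B=\p^2$ and $S=1$. We then translate $x$ by $(q_1+q_2)/2$ and $\p$ by $(p_1+p_2)/2$.

In all cases the coefficients near the boundary of $\Delta$ are holomorphic in $X,Y,Z$ and the remaining variables, including at $X=0$. This property is inherited at each step of the recursion in Theorem \ref{lax}. Indeed, outside slightly smaller discs,
\[
u_i(x)=\sum_\Delta\frac1{2\pi\sqrt{-1}}\oint\zeta(x-y)\,g_\Delta(y)\,dy+\mathrm{const}\,.
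\]
The numbers $\alpha(f)$, which fix the constant, and $\beta(f)$ are determined by the periods $\alpha(f)\omega+\beta(f)\eta(\omega)$ of $f\,dx$. These periods can be computed on cycles avoiding the discs. Hence $\cH_k$ extends holomorphically to the part of the surface $XY=\prod_l(Z-b_l)$ where $|X|$ is small.

By invariance, $\cH_k=\sum_jX^jF_j(Z)$, where the $F_j$ are polynomials of bounded degree depending on the remaining variables. Averaging over $(X,Y)\mapsto(tX,t^{-1}Y)$, $|t|=1$, shows that each term $X^jF_j$ is locally bounded on the surface. Restricting to $Y=1$, we see that $\prod_l(Z-b_l)^{-j}$ divides $F_j$ for $j<0$. So the terms with $j<0$ are finitely many, and they are polynomials in $Y$ and $Z$. This proves (ii). The last claim follows from (iii) by comparing leading terms. \qed

\medskip
The relative spectrum $\mathcal C$ of $\cB$ is the completed phase space. It contains $\cX/W$ as a dense open set, and it is the elliptic analogue of the Calogero--Moser spaces of \cite{W,CS}.

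\begin{cor}
{\rm(1)} The map $(q,p)\mapsto L$ extends to $\mathcal C$, and the flows of the $\cH_k$ on $\mathcal C$ are complete. So every point of $\mathcal C$ gives an elliptic solution of \eqref{KP}, defined for all values of any finite set of times.

{\rm(2)} Suppose that $d\cH_1,\dots,d\cH_n$ are independent at a point of $\cX$. Then the $\Gamma$-invariant differential operators in $\cP$ which commute with $L$ form a commutative ring of rank $m$, whose spectral curve has arithmetic genus $n$.
\end{cor}

\pf (1) The proof of Theorem \ref{efmv} applies equally to each $u_i(x)$, over the open set where $x$ is not a pole. So $L$ extends, and the Lax equations extend by continuity. By (i), $\cB$ is a finite module over $\cO_{E^n/W}[\cH_1,\dots,\cH_n]$. Hence the joint level sets of the $\cH_k$ in $\mathcal C$ are compact, and the flows are complete.

(2) The centraliser of $L$ is $\C((L^{-1}))$, which is commutative. So an operator of the stated kind has the form $\sum_{k\ge0}c_k(L^{mk})_+$. By Theorem \ref{kp}, such an operator commutes with $L$ exactly when $\sum_{k\ge1}c_k\,d\cH_k=0$ at our point. By Theorem \ref{efmv}, the orders that occur are $0$ and $mk$ with $k>n$. After division by $m$ this semigroup has $n$ gaps. \qed

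\begin{example}
Let $m=2$, with couplings $\pm b_a$ at the four points $a$ such that $2a=0$. Then
\[
(L^2)_+=\p^2-\sum_a\big(b_a^2-\tfrac14\big)\wp(x-a)-2\sum_i\big(\wp(x-q_i)+\wp(x+q_i)\big)\,.
\]
Up to an additive constant, $-\cH_1$ is the Inozemtsev Hamiltonian
\[
\sum_ip_i^2-2\sum_{i<j}\big(\wp(q_i-q_j)+\wp(q_i+q_j)\big)-\sum_{i,a}b_a^2\,\wp(q_i-a)\,.
\]
\end{example}

\section{Toda hierarchy and the van Diejen system}\label{s4}

\subsection{The hierarchy and the local data}
Let $T$ be the shift of $x$ by $\hbar$. For $P=\sum f_j(x)T^j$ put $\bar P=\sum f_j(-x)T^{-j}$. This is conjugation by the reflection $x\mapsto-x$. The subscripts $+$ and $-$ still denote the parts with $j\ge0$ and $j<0$.

The \emph{symmetric Toda hierarchy} is the following system for an operator $L=\sum_{j\le1}f_jT^j$ and an even function $\tau(x)$:
\begin{equation}\label{Toda}
\begin{gathered}
\frac{\p L}{\p t_k}=[B_k,L]\,,\qquad \bar B_k=B_k\,,\\
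B_k=(L^k)_++(\bar L^k)_-+\frac{\p}{\p t_k}\log\tau(x-\hbar/2)\,.
\end{gathered}
\end{equation}
To compare it with the usual form, put $g=\tau(x-\hbar/2)$, $\mathsf L=g^{-1}Lg$ and $\mathsf L'=g^{-1}\bar Lg$. By \eqref{Toda}, both operators evolve by commutator with $(\mathsf L^k)_++(\mathsf L'^{\,k})_-$. This is the sum of the two $k$th flows of the 2D Toda hierarchy \cite{UT}. (The leading coefficient of $\mathsf L$ does not depend on time, and it is usually gauged to $1$.) Thus \eqref{Toda} is the reduction in which the reflection exchanges the two Lax operators.

Fix $\mu_1,\dots,\mu_8\in\C$. For $(q,p)\in\C^{2n}$ put
\begin{gather*}
F(x)=\prod_{l=1}^8\sigma(x-\mu_l)\,,\qquad\tau(x)=\prod_{i=1}^n\sigma(x-q_i)\sigma(x+q_i)\,,\\
A(x)=\frac{\tau(x-\hbar/2)\,F(x+\hbar/2)}{\tau(x+\hbar/2)\,\sigma(2x)\,\sigma(2x+\hbar)}\,,\qquad \nu=\frac12\sum_l\mu_l+(n-1)\hbar\,.
\end{gather*}
Quasi-periodicity of $\sigma$ gives
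\begin{equation}\label{quasi}
A(x+\omega)=e^{-2\nu\eta(\omega)}A(x)\,,\qquad\omega\in\Lambda\,.
\end{equation}
We apply the difference case of Section \ref{s2} with $D=A(x)T$. Note that $\bar D=A(-x)A(x-\hbar)D^{-1}$ belongs to $\cP$.

The local data will be described by \emph{links}. A link of length $j\ge1$ is a triple $(y_-,y_+,\rho)$ with $y_+=y_-+j\hbar$. We use the following ones:
\begin{align*}
&\text{moving links:}&&\big(q-\tfrac\hbar2,\ q+\tfrac\hbar2,\ e^{p}\big)\,,&&(q,p)=\pm(q_i,p_i)\,;\\
&\text{fixed links:}&&\big(\tfrac{\omega-j\hbar}2,\ \tfrac{\omega+j\hbar}2,\ e^{j\nu\eta(\omega)}\big)\,,&&j\ge1\,,\quad\omega\in\Lambda/2\Lambda\,.
\end{align*}
Write $D^j=A_j(x)T^j$, and define the \emph{amplitude} of a link of length $j$ as $v=\rho\Res_{x=y_-}A_j$. By \eqref{quasi}, it does not depend on the representative $\omega$. Put
\begin{equation}\label{MU}
M_U=1+\sum_{\text{links in }U}\frac{v\,\mathbf 1_{y_+}}{x-y_+}\,D^{-j}\,,
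\end{equation}
where $\mathbf 1_y\in\cK_U$ equals $1$ at $y$ and $0$ at the other points of $U$. Theorem \ref{lax} and \eqref{ham} now give an operator $L(q,p)$ and functions $H_k(q,p)$.

Give the amplitude of a link of length $j$ the degree $j$. The recursion in Theorem \ref{lax} shows that $u_{k-1}$ and $H_k$ are homogeneous polynomials of degree $k$ in the amplitudes. Their coefficients are elliptic in each $q_i$ and do not depend on $p$ or $\mu$. The amplitudes are entire in $\mu$. So it is enough to verify our identities for generic $q$ and $\mu$. We therefore assume that the $2n$ sites with a moving link and the eight sites with fixed links are distinct, and that they contain no zeros of $F(x+\hbar/2)$.

\subsection{Preliminary calculations}
An operator $P=\sum f_jT^j\in\cP_U$ can be viewed as a matrix with entries $P_{y,y+j\hbar}(\ep)=f_j(y+\ep)$, $y\in U$. It acts on columns $\phi=(\phi_y)$ of Laurent series whose support is bounded below. Let $e_y$ be the basis columns. Note that
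\begin{equation}\label{bar}
\bar P_{y,y'}(\ep)=P_{-y,-y'}(-\ep)\,.
\end{equation}

At a site with a moving link $(q,p)$ we write $e_\pm=e_{y_\pm}$, and let $\ell$ be the row $e_+^\top-e^pe_-^\top$.

At a site with fixed links we conjugate all matrices by $\operatorname{diag}(e^{\nu\eta(\omega)y/\hbar})$, so that $f_j$ is replaced by $e^{j\nu\eta(\omega)}f_j$ and every $\rho$ by $1$. Let $J$ be the matrix of the permutation $y\mapsto\omega-y$. For $P\in\cP$, formulas \eqref{quasi} and \eqref{bar} then give
\begin{equation}\label{barJ}
\bar P(\ep)=JP(-\ep)J\,.
\end{equation}

\begin{lemma}\label{shape}
{\rm(1)} At a site with a moving link, $P\in\cA_U$ if and only if
\[
P=\ep^{-1}u\ell+C+O(\ep)\,,\qquad\ell u=0\,,\qquad\ell C=\lambda\ell
\]
for some column $u$, matrix $C$ and number $\lambda$.

{\rm(2)} At a site with fixed links, $P\in\cA_U$ if and only if
\[
P=\ep^{-1}R+C+O(\ep)\,,\qquad JR=R=-RJ\,,\qquad(1-J)C(1+J)=0\,.
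\]
\end{lemma}

\pf Let $V^0$ be the space of regular columns with $\phi_{y_+}(0)=0$ for all links in $U$. In case (1), $A$ has a simple pole at $y_-$ and a simple zero at $y_+$. In case (2), it has one simple pole, at the point just below the lowest $y_+$. It has no other zeros or poles on $U$. In both cases $DV^0=V^0$, so $\cE_U$ is the stabiliser of $V^0$.

For $\phi\in V^0$, the column $(M_U-1)\phi$ is regular and is supported at the points $y_+$. It depends only on the components $\phi_{y_-}$, and its value at $y_+$ is $\rho\,\phi_{y_-}(0)$. Hence $\cA_U$ is the stabiliser of
\[
V=M_UV^0=\{\phi\text{ regular}\mid\phi_{y_+}(0)=\rho\,\phi_{y_-}(0)\text{ for all links in }U\}\,.
\]
Thus $V$ is given by a condition $\phi(0)\in\Pi$, where $\Pi=\ker\ell$ or $\Pi=\ker(1-J)$. An operator preserves $V$ exactly when it has the form $\ep^{-1}R+C+O(\ep)$ with $R\Pi=0$, $\operatorname{im}R\subset\Pi$ and $C\Pi\subset\Pi$. These are the stated conditions. \qed

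\medskip
Put $P=L^k$. At a moving link $(q,p)$ let $u$ and $\lambda$ be as in Lemma \ref{shape}(1), and put $w=u_+=e^pu_-$. The diagonal part $\res P$ has residues $\pm w$ at $y_\pm$. Let $w^*,\lambda^*$ be the same quantities for the link $(-q,-p)$. By \eqref{bar}, at the link $(q,p)$ we have
\begin{equation}\label{barshape}
\bar P=\ep^{-1}\bar u\ell+\bar C+O(\ep)\,,\qquad \ell\bar u=0\,,\quad\bar u_+=w^*\,,\quad\ell\bar C=\lambda^*\ell\,.
\end{equation}

Let $\delta$ be a variation of the $q_i,p_i$ at fixed $x$ and $T$. The function $\kappa=\delta\log\tau(x-\hbar/2)$ is elliptic, and $\delta D=[\kappa,D]$. So the derivative of $L$ at fixed $D$, which is the one used in Prop.~\ref{var}, is $\delta L-[\kappa,L]$.

At a moving link, the space $V$ is the image of the regular columns under $Q=1+e^pe_+e_-^\top+(x-y_+-1)e_+e_+^\top$. Put
\begin{equation}\label{Kt}
\widetilde K_U=\delta Q\,Q^{-1}=\delta p\;e^pe_+e_-^\top-\delta q\;\ep^{-1}e_+\ell\,,
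\end{equation}
and put $\widetilde K_U=0$ at all other sites. Then $\delta L-[\widetilde K_U,L]\in\cA_U$ for all $U$. At the fixed links this holds because the conditions in Lemma \ref{shape}(2) are linear and do not involve $q$ or $p$. The operator $K_U=\widetilde K_U-\kappa$ has order at most $0$, and its diagonal part is regular. So the $K_U$ satisfy the assumptions of Prop.~\ref{var}.

\begin{lemma}\label{hameq}
Hamilton's equations for $H_k$ are $\dot q=w-w^*$, $\dot p=\lambda-\lambda^*$, for each moving link $(q,p)$.
\end{lemma}

\pf We have $\sum_U\Tr_U(P\kappa)=0$. At a moving link, $\Tr_U(P\widetilde K_U)=w\,\delta p-\lambda\,\delta q$ by \eqref{Kt}. By Prop.~\ref{var}(1), each pair of opposite links contributes $(w-w^*)\delta p-(\lambda-\lambda^*)\delta q$ to $\delta H_k$. \qed

\subsection{Solutions for the hierarchy}

\begin{theorem}\label{toda}
For all $\mu_1,\dots,\mu_8$, the functions $H_k$ Poisson commute. The map $(q,p)\mapsto(L,\tau)$ sends the Hamiltonian flow of $H_k$ to the flow $t_k$ of the symmetric Toda hierarchy \eqref{Toda}.
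\end{theorem}

\pf Let $\delta$ be the derivative along the flow of $H_k$, and put $B=P_++(\bar P)_-+\kappa\in\cP$.

We first show that $\bar B=B$. Only the diagonal part $B_0=\res P+\kappa$ needs attention. At a moving link, $B_0$ has simple poles, with residue $w-\dot q=w^*$ at $y_+$ and residue $-w$ at $y_-$. Applying this to the opposite link, we see that $B_0(-x)$ has the same residues. At a site with fixed links, \eqref{barJ} and Lemma \ref{shape}(2) show that $\bar P$ has residue $-JRJ=R$, the same as $P$. So the odd elliptic function $B_0(x)-B_0(-x)$ has no poles, and it vanishes. In particular, $B_0$ is also equal to the diagonal part of $\bar P$ plus $\bar\kappa=\delta\log\tau(x+\hbar/2)$.

Next we show that
\begin{equation}\label{goal}
B-\widetilde K_U\in\cA_U\qquad\text{for all }U\,.
\end{equation}

Suppose that $U$ has no links. Then neither has $-U$, so the coefficients of $P$ with respect to $D$ are regular on both sites. Also $\kappa,\bar D\in\cE_U$. Hence $B\in\cE_U$.

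Suppose that $U$ has fixed links. Then $B$ has a simple pole with residue $R$, since $P$ and $\bar P$ do. By $\bar B=B$ and \eqref{barJ}, the constant term of $B$ commutes with $J$. So Lemma \ref{shape}(2) gives $B\in\cA_U$.

Suppose that $U$ has a moving link. In the rows $y\le y_-$ the residue of $B$ agrees with that of $P$. In the rows $y\ge y_+$ it agrees with that of $\bar P$. So it has the form $u'\ell$, with
\[
\ell u'=\bar u_+-e^pu_-=w^*-w=-\dot q\,.
\]
Thus the residue $(u'+\dot q\,e_+)\ell$ of $B-\widetilde K_U$ is as in Lemma \ref{shape}(1). Now let $C'$ be the constant term of $B$. For $y>y_+$ we have $\ell C'e_y=\ell Ce_y=0$, and for $y<y_-$ we have $\ell C'e_y=\ell\bar Ce_y=0$. Let $\vartheta$ be the constant term of $\delta\log\tau(x)$ at $x=q$. It is the constant term both of $\kappa$ at $y_+$ and of $\bar\kappa$ at $y_-$. Using the two expressions for $B_0$ and \eqref{barshape}, we find
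\[
\ell C'e_+=\lambda+\vartheta\,,\qquad\ell C'e_-=-e^p(\lambda^*+\vartheta)\,.
\]
Since $\dot p=\lambda-\lambda^*$, it follows that $\ell\,(C'-\dot p\,e^pe_+e_-^\top)=(\lambda+\vartheta)\ell$. This proves \eqref{goal}.

Finally, put $K=B-P-\kappa\in\cP_-$. By \eqref{goal}, $K_U-K\in\cA_U$ for all $U$. Prop.~\ref{var}(2) gives $\delta H_j=0$ for all $j$, and $\delta L-[\kappa,L]=[K,L]$. The last equation is $\delta L=[B,L]$. \qed

\subsection{Link to the van Diejen system}
From \eqref{MU} and the first step in the proof of Theorem \ref{lax} we get
\[
u_0=\sum v\,\big(\zeta(x-y_+)-\zeta(x-y_-)\big)\,,\qquad H_1=\sum v\,,
\]
where both sums run over the $2n+4$ links of length one. Evaluating the residues of $A$, we obtain $H_1=-\sigma(\hbar)H_{\rm vD}$, where
\begin{align}\label{HvD}
H_{\rm vD}={}&\sum_{i=1}^n\sum_{\pm}e^{\pm p_i}\frac{F(\pm q_i)}{\sigma(2q_i)^2}\prod_{j\ne i}\frac{\sigma(\pm q_i+q_j-\hbar)\,\sigma(\pm q_i-q_j-\hbar)}{\sigma(\pm q_i+q_j)\,\sigma(\pm q_i-q_j)}\\
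&+\sum_{\omega\in\Lambda/2\Lambda}e^{(\nu+\hbar-\omega)\eta(\omega)}\,\frac{F(\omega/2)}{2\sigma(\hbar)^2}\,\frac{\tau(\omega/2-\hbar)}{\tau(\omega/2)}\,.\notag
\end{align}
This is the classical van Diejen Hamiltonian with the nine couplings $\hbar,\mu_1,\dots,\mu_8$. It is obtained from the operator in \cite[Section 2.3]{KNS} by replacing the shifts by $e^{\pm p_i}$ and setting the step to zero; the parameters $\kappa,\mu_l$ there are our $-\hbar,-\mu_l$. No balancing condition is imposed.

It remains to identify the higher $H_k$. Let $W=\Z_2\wr S_n$. Let $\mathcal R$ be the algebra of $W$-invariant Laurent polynomials in the $e^{p_i}$, with coefficients meromorphic in $q$, which are invariant under the translations
\[
(q_i,p_i)\mapsto\big(q_i+\omega,\ p_i+2\nu\eta(\omega)\big)\,,\qquad\omega\in\Lambda\,.
\]
By \eqref{quasi} all amplitudes are invariant under these translations, so $H_k\in\mathcal R$. Let $v_i$ be the amplitude of the link $(q_i,p_i)$. Every element of $\mathcal R$ is a Laurent polynomial in $v_1,\dots,v_n$, with coefficients meromorphic on $E^n$. We grade such polynomials by total degree in $v$; the Poisson bracket respects this grading.

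The degree of $H_k$ is at most $k$. Its component $H_k^0$ of degree $k$ is obtained by setting all amplitudes other than $v_1,\dots,v_n$ to zero. In particular $H_1^0=\sum v_i$. With $q_{ij}=q_i-q_j$, the flow of $H_1^0$ is the Ruijsenaars--Schneider system
\begin{equation}\label{RS}
\dot q_i=v_i\,,\qquad\dot v_i=v_i\sum_{j\ne i}v_j\big(2\zeta(q_{ij})-\zeta(q_{ij}+\hbar)-\zeta(q_{ij}-\hbar)\big)\,.
\end{equation}
By \cite{Ru}, it has the independent integrals
\[
I_k=\sum_{|I|=k}\ \prod_{i\in I}v_i\prod_{\substack{i,j\in I\\ i<j}}\frac{\sigma(q_{ij})^2}{\sigma(q_{ij}+\hbar)\,\sigma(q_{ij}-\hbar)}\,,\qquad k=1,\dots,n\,.
\]

\begin{lemma}\label{typeA}
{\rm(1)} Every $S_n$-invariant integral of \eqref{RS} which is polynomial in $v$, with coefficients meromorphic on $E^n$, is a polynomial in $I_1,\dots,I_n$.

{\rm(2)} For $k\le n$ we have $H_k^0\in\sigma(k\hbar)\sigma(\hbar)^{-k}I_k+\C[I_1,\dots,I_{k-1}]$.
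\end{lemma}

\pf (1) We use induction on $n$ and on the degree. An integral $G$ has no pole along a hypersurface $q_n=\mathrm{const}$, since otherwise $\dot G$ would have a pole of higher order there. For fixed $q_n$, the restriction of $G$ to $v_n=0$ is an integral for $n-1$ particles. So it is a polynomial in $I_1,\dots,I_{n-1}$. The coefficients of this polynomial are elliptic in $q_n$ and have no poles, hence they are constant. After subtracting it, we may assume that $G$ vanishes for $v_n=0$. By symmetry $G=I_nG'$, where $G'$ is a polynomial integral of smaller degree.

(2) We use the double-Bloch ansatz of \cite{KZ1,PZ2}. Keep only the $n$ links with amplitudes $v_i$, and let $L$ now be the operator for these local data. Put $\Phi(x,h)=\sigma(x+h)/(\sigma(x)\sigma(h))$, and consider the linear system
\begin{equation}\label{lin}
c_i=z^{-1}v_i\sum_j\Phi(q_{ij}-\hbar,h)\,c_j\,.
\end{equation}
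By the Frobenius determinant formula, its determinant vanishes when
\[
\sigma(h)+\sum_{k=1}^n\sigma(h-k\hbar)\,\sigma(\hbar)^{-k}I_kz^{-k}=0\,.
\]
This equation has a unique solution $h(z)=\sum_{k\ge1}h_kz^{-k}$, and
\[
h_k\in\sigma(k\hbar)\sigma(\hbar)^{-k}I_k+\C[I_1,\dots,I_{k-1}]\qquad(k\le n)\,.
\]
Assume $I_1\ne0$. For $h=h(z)$ the matrix of \eqref{lin} is a power series in $z^{-1}$. Its constant term $\delta_{ij}-v_i/I_1$ has corank one. So there is a solution $c_i(z)=v_iz^{-1}+O(z^{-2})$. Put
\[
S=\sum_j\Phi\big(x-q_j-\hbar/2,\,h(D)\big)\,c_j(D)=1+O(D^{-1})\,,
\]
with the functions of $x$ written on the left. Equations \eqref{lin} say that $M_U^{-1}S\in\cE_U$ for all $U$.

We have $S(x+\omega)=S(x)e^{\eta(\omega)h(D)}$. So $L'=SDS^{-1}$ is elliptic, and it lies in $L+\C[[L^{-1}]]$ by Theorem \ref{lax}. For the same reason, $\delta S\,S^{-1}-\zeta\sum_i\delta h_i\,(L')^{-i}$ is elliptic. Apply Prop.~\ref{var}(1) with $K_U=\delta S\,S^{-1}$. By Lemma \ref{ab},
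\[
\delta H_k^0=\sum_i\delta h_i\;\alpha\big(\res((L')^{-i}L^k)\big)\,.
\]
The right-hand side is $\delta h_k$ plus a combination of the $\delta h_i$ with $i<k$. By Theorem \ref{toda} and part (1), $H_k^0$ is a weighted homogeneous polynomial of degree $k$ in $I_1,\dots,I_k$. The last formula identifies the coefficient of $I_k$. \qed

\begin{theorem}\label{vd}
We have $H_1=-\sigma(\hbar)H_{\rm vD}$. The functions $H_1,\dots,H_n$ are independent, and they generate the algebra of all elements of $\mathcal R$ which Poisson commute with $H_{\rm vD}$. Thus the pole dynamics of the symmetric Toda hierarchy is the van Diejen system with its complete set of integrals.
\end{theorem}

\pf Since $\hbar$ has infinite order, $\sigma(k\hbar)\ne0$. By Lemma \ref{typeA}(2), the functions $H_1^0,\dots,H_n^0$ are independent and generate $\C[I_1,\dots,I_n]$. Hence $H_1,\dots,H_n$ are independent.

Let $G\in\mathcal R$ be a non-zero element commuting with $H_1$. Its top component contains no negative powers of the $v_i$: otherwise a reflection in $W$ would produce a term of higher degree. This component is an $S_n$-invariant integral of \eqref{RS}. By Lemma \ref{typeA}, it is a polynomial in $H_1^0,\dots,H_n^0$. Subtracting the same polynomial in $H_1,\dots,H_n$ lowers the degree of $G$, and we conclude by induction. \qed

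\begin{example}
The auxiliary linear problem for the flow of $H_1$ is $\p_t\psi=B_1\psi$, where
\[
B_1=A(x)T+A(-x)T^{-1}+u_0(x)+\p_t\log\tau(x-\hbar/2)\,.
\]
For $n=0$, up to an additive constant, $B_1$ is the quantum van Diejen operator of rank one with step $\hbar$. It plays the role of the Bessel operator in \cite{CS}. The step of this quantum operator becomes the pair coupling of the classical particles.
\end{example}

\section{Further questions and links}

\subsection{} We have treated the analogues of the spherical sub-hierarchy of \cite{CS}. Their full and multicomponent hierarchies give spin systems. A matrix version of Theorem \ref{lax} should similarly lead to spin versions of the crystallographic and van Diejen systems.

\subsection{} Section \ref{s3} attaches a curve of arithmetic genus $n$ to a generic point of the phase space. In \cite{ACL} the crystallographic systems are proposed as the Seiberg--Witten systems of the Minahan--Nemeschansky theories. It is natural to ask whether our curves are the corresponding Seiberg--Witten curves, and whether their Jacobians are the Liouville tori.

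\subsection{} In the difference case we have not followed the solutions through collisions, and we have excluded $\hbar$ of finite order. The deformed Hilbert schemes proposed in \cite{Ra} are natural candidates for the completed phase space. For $\hbar$ of finite order, the factors $\sigma(k\hbar)$ in Lemma \ref{typeA} suggest that the hierarchy has to be modified.

\subsection{} Our constructions concern the infinite series $\Z_m\wr S_n$. We do not know a comparable hierarchy for the exceptional reflection groups.

\end{document}
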